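\documentclass[11pt]{article}

\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\A}[3]{\big\{\!\begin{smallmatrix} #1 & #2\\ #3 & \end{smallmatrix}\!\big\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\head}[1]{\par\vskip .2cm\noindent{\bf #1}}
\newcommand{\pf}{\par\vskip .2cm\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\Large\bf Braidings of Tensor Spaces by Insertion of Strands}

\vskip .3cm
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{.3cm}
\centerline{\footnotesize\bf Abstract}
{\footnotesize
\begin{center}
\begin{minipage}[c]{11.4cm}
Let $\hat R$ be a Yang--Baxter operator on a vector space $V$. Grapperon and Ogievetsky built from it a
Yang--Baxter operator on $T(V)=\bigoplus_k V^{\otimes k}$ by solving a system of cubic equations in the group
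algebra of the braid group. We give a short, self-contained proof of their theorem. The solution satisfies two
linear relations with the operators that insert one strand, and the cubic equations follow by induction.
\end{minipage}
\end{center}}

\section{Introduction}

A solution $\hat R$ of the Yang--Baxter equation on a vector space $V$ gives rise to further solutions on spaces
of tensors. Grapperon and Ogievetsky \cite{GO} found one, $T(\hat R)$, which acts on $T(V)\otimes T(V)$ and can
transfer indices from one factor to the other. Their theorem is universal: the entries of $T(\hat R)$ come from
explicit elements of the braid group algebra, and the Yang--Baxter equation holds already in that algebra.
This article gives a short proof of the universal statement.

We know of two earlier routes to it. The proof in \cite{GO} establishes a braid binomial theorem and two braid
Vandermonde identities, and uses them to bring both sides of the equation to the same alternating sum.
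The other route goes through the work of Garoufalidis and Kashaev \cite{GK}, who attach $R$-matrices to any braided
Hopf algebra with an automorphism; for ordinary Hopf algebras, solutions of this kind go back to Woronowicz \cite{W}.
On that route one makes $T(V)$ a braided Hopf algebra, checks that a twisted adjoint action makes it a generalized
Yetter--Drinfeld module, proves that such modules give $R$-matrices, and then computes the entries.

The proof below needs neither summation formulas nor Hopf algebras. The Pascal rule which defines the shuffle
elements tells how the solution changes when one strand is added on the right. We show that the two sides of the
Yang--Baxter equation then change in the same way. Since they agree when the third tensor has no indices, they
always agree. The general idea of deducing the Yang--Baxter equation from linear intertwining relations is
classical, see Jimbo \cite{J}, and the operators we use have counterparts in \cite{GK}, indicated in the Notes
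of section \ref{main}. No result of the cited papers is used.

Section \ref{prelim} contains the definitions and an exchange rule for insertions. The theorem is stated and proved
in section \ref{main}.

\section{Notation and elementary identities}\label{prelim}

Throughout, $\kk$ is a commutative ring and $q\in\kk$ is invertible. Empty products are equal to $1$.

\head{Braids.} The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to the braid relation
$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and far commutativity,
$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$. Let $B_\infty=\bigcup_nB_n$, and let
$\phi\mapsto\phi^{\uparrow k}$ be the endomorphism of $\kk B_\infty$ given by $\sigma_i\mapsto\sigma_{i+k}$.
For $0\le k\le n$ put
$$\tau_{n,k}:=\sigma_n\sigma_{n-1}\cdots\sigma_{k+1}\qquad(\tau_{n,n}=1)\ .$$
Read from left to right, this braid carries the strand number $n+1$ to the place just after the first $k$ strands.
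We need three rules:
\begin{align}
\tau_{n,k}\,\tau_{k,j}&=\tau_{n,j}\ ,\label{cat}\\
\phi\,\tau_{n,k}&=\tau_{n,k}\,\phi &&\text{for }\phi\in\kk B_k\ ,\label{far}\\
\phi\,\tau_{n,k}&=\tau_{n,k}\,\phi^{\uparrow1} &&\text{for }\phi\in(\kk B_{n-k})^{\uparrow k}\ .\label{slide}
\end{align}
The first holds by definition and the second is far commutativity. It suffices to check the third for
$\phi=\sigma_i$, $k<i<n$: move $\sigma_i$ up to the factor $\sigma_{i+1}\sigma_i$ of $\tau_{n,k}$, apply the braid
relation, and move the resulting $\sigma_{i+1}$ out to the right.

\head{Crossings, Pochhammer symbols and shuffles.} In terms of $\tau$, the definitions of \cite{GO} read
\begin{align}
\beta_{a,c}&:=\tau_{a,0}\,\tau_{a+1,1}\cdots\tau_{a+c-1,c-1}\ ,\label{beta}\\
p_{a,m}&:=(1-q^{-2}\tau_{a,0})(1-q^{-2}\tau_{a+1,0})\cdots(1-q^{-2}\tau_{a+m-1,0})\ ,\label{poch}\\
\Sha_{m,c}&:=\Sha_{m-1,c}+\Sha_{m,c-1}\,\tau_{m+c-1,c-1}\qquad(m+c>0)\ .\label{pascal}
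\end{align}
The Pascal rule (\ref{pascal}) starts from $\Sha_{0,0}=1$, and a term with a negative index is omitted.
Each of these three elements lies in $\kk B_n$, where $n$ is the sum of its two indices.

\head{Bunches of strands.} Let $M_2$ and $M_3$ be the free left $\kk B_\infty$-modules with bases $\ket{a,b}$ and
$\ket{a,b,c}$ respectively, $a,b,c\ge0$. A basis vector stands for a row of strands divided into consecutive
bunches of the indicated sizes. Its {\it degree} is the total number of strands.

All operators on these modules are $\kk B_\infty$-linear and are {\it written on the right}. Thus
$(\phi w)X=\phi\,(wX)$, and $XY$ means ``first $X$, then $Y$''.

\head{Insertions.} The operators $l_i$ and $r_i$ bring a new strand from the far right to the left end and to the
right end of the bunch number $i$. Explicitly, on a basis vector of degree $n$ with bunches of sizes $n_1,n_2,\dots$,
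\begin{align*}
\ket{\dots,n_i,\dots}\,l_i&:=\tau_{n,\,n_1+\dots+n_{i-1}}\,\ket{\dots,n_i+1,\dots}\ ,\\
\ket{\dots,n_i,\dots}\,r_i&:=\tau_{n,\,n_1+\dots+n_i}\,\ket{\dots,n_i+1,\dots}\ .
\end{align*}
We call the second index of $\tau$ the {\it place} of the insertion. In particular,
$\ket{a,b}\,r_2=\ket{a,b+1}$ and $\ket{a,b,c}\,r_3=\ket{a,b,c+1}$. Put
$$d_i:=r_i-q^{-2}\,l_i\ .$$

Changing the order of two insertions only makes the two new strands cross.

\head{Lemma 1.} Let $X$ precede $Y$ in the list $l_1,r_1,l_2,r_2$. If $w\in M_2$ is a combination of basis vectors
of degree $n$ with coefficients in $\kk B_n$, then
\begin{equation}\label{exch} wYX=\sigma_{n+1}\,wXY\ .\end{equation}

\pf Since $\sigma_{n+1}$ commutes with $\kk B_n$, we may assume that $w$ is a basis vector. Let $j\le k$ be the places
of $X$ and $Y$ on $w$. Applying $Y$ does not change the place of $X$, while applying $X$ raises the place of $Y$
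by one. So (\ref{exch}) says that $\tau_{n,k}\,\tau_{n+1,j}=\sigma_{n+1}\tau_{n,j}\,\tau_{n+1,k+1}$. The right hand
side is $\tau_{n+1,j}\,\tau_{n,k}^{\uparrow1}$, so this is a case of (\ref{slide}).\hfill$\Box$

\section{Braid relation on the space of tensors}\label{main}

The elements of Grapperon and Ogievetsky are
\begin{equation}\label{def}
\A{a}{b}{c}:=q^{1-a-c}\ \Sha_{b-c,c}^{\uparrow a}\,\beta_{a,c}\,p_{a,b-c}^{\uparrow c}\ \in\ \kk B_{a+b}
\qquad(a\ge0,\ \ 0\le c\le b)\ ;
\end{equation}
for other values of the indices the symbol is zero. The universal system of \cite{GO} is
\begin{equation}\label{system}
\sum_i\A{b}{c}{i}^{\uparrow a}\A{a}{i}{e}\A{a+i-e}{b+c-i}{f}^{\uparrow e}
=\sum_j\A{a}{b}{j}\A{a+b-j}{c}{e+f-j}^{\uparrow j}\A{j}{e+f-j}{e}
\end{equation}
for all $a,b,c,e,f\ge0$. Under $\sigma_i\mapsto q\hat R_i$, the element (\ref{def}) becomes the component
$V^{\otimes c}\otimes V^{\otimes(a+b-c)}\to V^{\otimes a}\otimes V^{\otimes b}$ of $T(\hat R)$, and (\ref{system})
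becomes the Yang--Baxter equation for $T(\hat R)$.

Define an operator $R$ on $M_2$ and operators $R_1,R_2$ on $M_3$ by
\begin{align*}
\ket{a,b}\,R&:=\textstyle\sum_k\A{a}{b}{k}\,\ket{k,a+b-k}\ ,\\
\ket{a,b,c}\,R_1&:=\textstyle\sum_k\A{a}{b}{k}\,\ket{k,a+b-k,c}\ ,\\
\ket{a,b,c}\,R_2&:=\textstyle\sum_k\A{b}{c}{k}^{\uparrow a}\,\ket{a,k,b+c-k}\ .
\end{align*}
The two sides of (\ref{system}) are the coefficients of $\ket{e,f,a+b+c-e-f}$ in $\ket{a,b,c}R_2R_1R_2$ and
$\ket{a,b,c}R_1R_2R_1$ (both sides vanish if $e+f>a+b+c$). So the system is the braid relation
$R_2R_1R_2=R_1R_2R_1$.

The explicit form of (\ref{def}) serves only to give the initial condition
\begin{equation}\label{init}\ket{a,0}\,R=q^{1-a}\,\ket{0,a}\end{equation}
and the following recursion.

\head{Lemma 2.} Let $E:=q^{-1}r_1+d_2$. On $M_2$ we have
\begin{equation}\label{rec} r_2R=RE\ .\end{equation}

\pf Apply both sides to $\ket{a,b}$ and put $n=a+b$. Comparing the coefficients of $\ket{c,n+1-c}$, we have to
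show that
\begin{equation}\label{coef}
\A{a}{b+1}{c}=\A{a}{b}{c}\,(1-q^{-2}\tau_{n,c})+q^{-1}\A{a}{b}{c-1}\,\tau_{n,c-1}
\end{equation}
for $0\le c\le b+1$; the first term is absent for $c=b+1$ and the second for $c=0$. Put $m=b+1-c$. By (\ref{pascal}),
the left hand side is
$$q^{1-a-c}\,\bigl(\Sha_{m-1,c}^{\uparrow a}+\Sha_{m,c-1}^{\uparrow a}\,\tau_{n,a+c-1}\bigr)\,
\beta_{a,c}\,p_{a,m}^{\uparrow c}\ .$$
The first summand gives the first term of (\ref{coef}), because
$p_{a,m}^{\uparrow c}=p_{a,m-1}^{\uparrow c}(1-q^{-2}\tau_{n,c})$ by (\ref{poch}). The second summand gives the
second term, because
$$\tau_{n,a+c-1}\,\beta_{a,c}\,p_{a,m}^{\uparrow c}
=\beta_{a,c-1}\,\tau_{n,c-1}\,p_{a,m}^{\uparrow c}
=\beta_{a,c-1}\,p_{a,m}^{\uparrow c-1}\,\tau_{n,c-1}\ .$$
In the first equality we wrote $\beta_{a,c}=\beta_{a,c-1}\tau_{a+c-1,c-1}$ and used (\ref{far}) and (\ref{cat});
the second is (\ref{slide}).\hfill$\Box$

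\head{Lemma 3.} The operator $D:=q^{-1}d_1+d_2$ on $M_2$ commutes with $R$.

\pf Put
$$L:=r_2-D=q^{-2}l_2-q^{-1}d_1\ ,\qquad L':=E-D=q^{-3}l_1\ .$$
By (\ref{rec}), the claim is equivalent to $wLR=wRL'$ for all $w=\ket{a,b}$. We use induction on $b$.

Let $b=0$. The two ends of an empty bunch coincide, so $wl_2=wr_2$ and, by (\ref{init}), $wRr_1=wRl_1$.
Also by (\ref{init}), $wd_1R=q^{-1}wRd_2$, both sides being $q^{-a}(1-q^{-2}\tau_{a,0})\ket{0,a+1}$. Hence,
by (\ref{rec}),
$$wLR=q^{-2}\,wRE-q^{-2}\,wRd_2=q^{-3}\,wRr_1=wRL'\ .$$

Suppose that the claim holds for $w=\ket{a,b}$, and put $n=a+b$. In the list of Lemma 1, every insertion occurring
in $L$ precedes $r_2$, and $l_1$ precedes every insertion occurring in $E$. Therefore
$$wr_2\,LR=\sigma_{n+1}\,wLr_2R=\sigma_{n+1}\,wLRE=\sigma_{n+1}\,wRL'E=wREL'=wr_2\,RL'\ ,$$
where we used in turn (\ref{exch}), (\ref{rec}), the induction hypothesis, (\ref{exch}) for the vector $wR$,
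and (\ref{rec}). This is the claim for $wr_2=\ket{a,b+1}$.\hfill$\Box$

\vskip .2cm
\noindent{\tt Notes} (not used in the proof). 1. The operator $R$ is invertible. In degree $n$ its matrix
$\A{n-b}{b}{c}$, $0\le b,c\le n$, is triangular, with the units $q^{1-n}\beta_{n-b,b}$ on the diagonal.

\noindent 2. In the setting of \cite[section 3]{GK}, take the braided tensor algebra with the automorphism that
multiplies generators by $q^{-2}$. Up to conventions and a diagonal rescaling, $R$ corresponds to the right
$R$-matrix of that paper. The operator $d_i$ corresponds to the twisted adjoint action of a generator, and Lemma 3
to the familiar fact that a Yetter--Drinfeld braiding is a module map.

\head{Theorem} (Grapperon--Ogievetsky \cite{GO}). We have $R_1R_2R_1=R_2R_1R_2$. In other words, the elements
(\ref{def}) satisfy the system (\ref{system}) in $\kk B_\infty$.

\pf We first record that an extra bunch does not disturb Lemmas 2 and 3. On $M_3$,
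\begin{align}
r_2R_1&=R_1(q^{-1}r_1+d_2)\ , && R_1\text{ commutes with }r_3\text{ and }d_3\ ,\label{one}\\
r_3R_2&=R_2(q^{-1}r_2+d_3)\ , && R_2\text{ commutes with }r_1\text{ and }q^{-1}d_2+d_3\ .\label{two}
\end{align}
Indeed, apply these relations to $\ket{a,b,c}$ and put $n=a+b+c$. By (\ref{far}), the coefficients $\A{a}{b}{k}$ commute
with $\tau_{n,a+b}$. So $R_1$ commutes with $l_3$ and $r_3$, and by (\ref{cat}) the equation in (\ref{one}) is
(\ref{coef}) multiplied on the left by $\tau_{n,a+b}$. Next, $R_2r_1=r_1R_2$ is (\ref{slide}) for
$\phi=\A{b}{c}{k}^{\uparrow a}$ and the braid $\tau_{n,a}$. The other two assertions in (\ref{two}) are Lemmas 2 and 3
with all coefficients shifted by $\uparrow a$.

Now put $F:=q^{-2}r_1+q^{-1}d_2+d_3$. By (\ref{one}), $(q^{-1}r_2+d_3)R_1=R_1F$, and by (\ref{two}), $F$ commutes
with $R_2$. Hence
\begin{align*}
r_3\,R_1R_2R_1&=R_1R_2\,(q^{-1}r_2+d_3)\,R_1=R_1R_2R_1\,F\ ,\\
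r_3\,R_2R_1R_2&=R_2\,(q^{-1}r_2+d_3)\,R_1R_2=R_2R_1R_2\,F\ .
\end{align*}
Since $\ket{a,b,c}=\ket{a,b,0}\,r_3^{\,c}$, it remains to compare the two triple products on $\ket{a,b,0}$.
In each of them, two of the three factors act by (\ref{init}), and both products give
$$q^{2-a-b}\sum_k\A{a}{b}{k}\,\ket{0,k,a+b-k}\ .$$
This proves the theorem.\hfill$\Box$

\end{document}
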